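\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mv}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Girth-regular graphs of girth six and of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C38, 05C75, 20F06}

\begin{abstract}
Poto\v{c}nik and Vidali classified the cubic girth-regular graphs of girth at most $5$ and asked which signatures occur for a given valence and girth. We extend their classification to girth $6$, with no assumption of symmetry. We also answer their question for every valence and every signature, provided that the girth is large enough in terms of the signature. In the cubic case, we determine up to an absolute constant factor how large the girth has to be.
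\end{abstract}

\maketitle

\section{Introduction}

A regular graph whose shortest cycles are evenly distributed is very rigid when its girth is small. This paper describes that rigidity for cubic graphs of girth $6$, and shows how it disappears as the girth grows.

Given an edge $e$ of a graph $\G$, write $\epsilon(e)$ for the number of shortest cycles ({\em girth cycles}) through $e$. Following Poto\v{c}nik and Vidali~\cite{pv19}, we call $\G$ {\em girth-regular} with {\em signature} $(a_1,\ldots,a_k)$, where $a_1\le\ldots\le a_k$, if at every vertex these are the values of $\epsilon$ on the incident edges. Constant signatures give the edge-girth-regular graphs of Jajcay, Kiss and Miklavi\v{c}~\cite{jkm18}.

The main theorem of~\cite{pv19} classifies the cubic girth-regular graphs of girth at most $5$. Under the stronger hypothesis of vertex-transitivity, the classification was extended to girth $6$ by the same authors~\cite{pv22}, and to girth $7$ by Lek\v{s}e and Toledo~\cite{lt25}. The general problem~\cite[Question~1.1]{pv19} is to decide which signatures occur for given valence $k$ and girth $g$. It is known that $(2,\ldots,2)$ occurs for all $k\ge3$ and $g\ge6$, and $(1,\ldots,1)$ for all $g$ when $k\ge4$ is a power of $2$~\cite{jkm18}. Constructions with a prescribed number $\lambda\le k$ of girth cycles through each vertex are given in~\cite{jjp25}.

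We start with the general problem. Let $\sigma=(a_1,\ldots,a_k)$ be a non-descending tuple of non-negative integers with $k\ge3$ and $a_k\ge1$. Throughout, $T$ denotes the sum of its entries. We say that $\sigma$ is {\em admissible for $g$} if the following hold:
\begin{itemize}
\item[(A1)] $T$ is even and $2a_k\le T$;
\item[(A2)] if $a_{k-2}=0$, then $a_k=1$;
\item[(A3)] if $a_{k-2}\ge1$ and $2a_k=T$, then $g$ is even.
\end{itemize}
For $k=3$, these are the necessary conditions of~\cite[Lemmas~3.1 and~3.2]{pv19}. For large girth there are no others.

\begin{theorem}\label{the:1}
The signature of a girth-regular graph of valence at least $3$ and girth $g$ is admissible for $g$. Conversely, if $\sigma$ is admissible for $g$ and $g\ge1500\,T$, then there is a connected girth-regular graph of girth $g$ and signature $\sigma$.
\end{theorem}

For cubic graphs we can locate the transition from non-existence to existence up to a constant factor. It depends on the parity of the girth.

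\begin{theorem}\label{the:2}
Let $(a,b,c)$ be admissible for $g$, with $a\ge1$. Put
$$
r=\frac Ta,\qquad \mu=\frac{r\ln T}{\ln r},\qquad
\tau=\begin{cases}\mu&\text{if $g$ is even},\\
\max\{\mu,\;T/(a+b-c)\}&\text{if $g$ is odd}.\end{cases}
$$
\begin{enumerate}
\item If $g<\tau/5$, then no girth-regular graph has girth $g$ and signature $(a,b,c)$.
\item If $g\ge1500\,\tau$, then a connected such graph exists.
\end{enumerate}
\end{theorem}

For instance, $\tau=3\log_3T$ for the signature $(a,a,a)$, whereas $\tau=T$ for $(1,b,b+1)$. The latter example shows that the linear dependence on $T$ in Theorem~\ref{the:1} is best possible.

We then turn to girth $6$ and prove our main classification. Truncations and maps are understood as in~\cite[Section~3]{pv19}. The graphs $\Psi_n$, $\Sigma_n(\pi)$ and $\Omega$ are defined in Section~\ref{ssec:graphs}.

\begin{theorem}\label{the:main}
Let $\G$ be a connected cubic girth-regular graph of girth $6$ with signature $\sigma$. Then one of the following holds:
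\begin{enumerate}
\item $\sigma=(0,1,1)$ and $\G$ is the truncation of a $6$-regular graph (possibly with parallel edges) with respect to a dihedral scheme;
\item $\sigma=(1,1,2)$ and $\G$ is the truncation of a map with triangular faces;
\item $\sigma=(2,2,2)$ and $\G$ is the skeleton of a $\{6,3\}$-map on the torus or the Klein bottle;
\item $\sigma=(2,3,3)$ and $\G\cong\Sigma_n(\pi)$ for some $n\ge4$ and $\pi\in S_3$;
\item $\sigma=(3,4,5)$ and $\G\cong\Psi_n$ for some $n\ge10$;
\item $\sigma=(4,4,4)$ and $\G$ is the Pappus graph, the Desargues graph or $\Omega$;
\item $\sigma=(4,5,5)$ and $\G\cong\Psi_9$;
\item $\sigma=(6,6,6)$ and $\G$ is the M\"obius--Kantor graph $\Psi_8$;
\item $\sigma=(8,8,8)$ and $\G$ is the Heawood graph $\Psi_7$.
\end{enumerate}
Conversely, all graphs in {\rm(4)--(9)} are girth-regular of girth $6$ with the stated signatures.
\end{theorem}

The nine signatures are exactly those realised by vertex-transitive graphs~\cite[Theorem~1]{pv22}. The list of graphs is longer, since $\Omega$, and $\Sigma_n(\pi)$ with $\pi$ a transposition, are not vertex-transitive. Small examples have been studied, also by computer, in~\cite{jkm18,gj24,jjp25}. We claim no novelty for the individual graphs, only for the completeness of the list. No proof below relies on a computer.

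All graphs are finite. They are also simple, except for the auxiliary graphs called models in Section~\ref{sec:constr}. An $\ell$-path is a path with $\ell$ edges. For a triple $(a,b,c)$ satisfying (A1), we define integers $0\le x\le y\le z$ by
\begin{equation}\label{eq:xyz}
a=x+y,\qquad b=x+z,\qquad c=y+z.
\end{equation}
In a graph of signature $(a,b,c)$, these are the numbers of girth cycles through the three $2$-paths centred at any vertex; see the proof of~\cite[Lemma~3.1]{pv19}.

\section{A lower bound on the girth}\label{sec:bound}

In this section we prove the non-existence parts of Theorems~\ref{the:1} and~\ref{the:2}. Let $\G$ be a girth-regular graph of order $n$, girth $g$ and signature $\sigma=(a_1,\ldots,a_k)$, where $k\ge3$.

\begin{lemma}\label{lem:adm}
The tuple $\sigma$ is admissible for $g$. Moreover, if $g$ is odd and $a_{k-1}<a_k$, then $g(T-2a_k)\ge T$.
\end{lemma}

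\begin{proof}
Every vertex lies on $T/2$ girth cycles, which gives (A1). If $a_{k-2}=0$, then the edges lying on girth cycles form a $2$-regular graph, which gives (A2).

Let $g$ be odd and $a_{k-1}<a_k$. The edges $e$ with $\epsilon(e)=a_k$ form a perfect matching, and each of the $nT/(2g)$ girth cycles contains at most $(g-1)/2$ of them. Hence
$$\frac{na_k}{2}\le\frac{nT}{2g}\cdot\frac{g-1}{2},$$
which is the claimed inequality. It implies (A3), because the hypothesis of (A3) forces $a_{k-1}<a_k$.
\end{proof}

In the notation of Theorem~\ref{the:2}, we have $T\ge4$ and $3\le r\le T$. As $t/\ln t$ increases for $t\ge3$, it follows that
\begin{equation}\label{eq:mu}
3\le r\le\mu\le\tau\le T.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{the:2}(1)]
Let $\sigma=(a,b,c)$ and $d=\lfloor g/2\rfloor$. It suffices to show that $\mu\le5g$. Indeed, for odd $g$ the number $T/(a+b-c)$ is at most $g$ if $b<c$, by Lemma~\ref{lem:adm}, and equals $r\le\mu$ if $b=c$.

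If $a=b$, then $c\le2a$, so $r\le4$ and $\mu\le2\log_2T$. Since $c\le2^d$ by~\cite[Theorem~1.2]{pv19}, we get $\mu\le2d+4\le5g$.

Now let $a<b$, and call an edge $e$ {\em light} if $\epsilon(e)=a$. The light edges form a perfect matching. Put $\ell=d+1$, and let $\mathcal P$ be the set of directed $\ell$-paths lying on a girth cycle. As $\ell>g/2$, each of them lies on only one girth cycle, so $|\mathcal P|=nT$. For each $i$, exactly $na$ of them have a light $i$-th edge. Thus the number $j(P)$ of light edges of $P\in\mathcal P$ has mean $\ell/r$.

Given an initial vertex and a set of $j$ positions for the light edges, there are at most $2^{j+1}$ paths, since a choice arises only at the start and after a light edge. By convexity,
$$
nT\,r^{-\ell/r}\le\sum_{P\in\mathcal P}r^{-j(P)}\le2n\Big(1+\frac2r\Big)^{\ell}\le2n\,e^{2\ell/r}.
$$
Therefore
$$\frac12\ln T\le\ln\frac T2\le\frac\ell r(2+\ln r)\le\frac{3\ell}r\ln r,$$
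and so $\mu\le6\ell\le3g+6\le5g$.
\end{proof}

\section{Graphs with a prescribed signature}\label{sec:constr}

We first build a graph with a distinguished family of $g$-cycles that is distributed as required. All its other short cycles are then removed by passing to a cover.

\subsection{Models and small cancellation}

A {\em model} for $(\sigma,g)$ is a loopless graph $X$, possibly with parallel edges, together with a family $\C$ of $g$-cycles of $X$ such that:
\begin{itemize}
\item[(M1)] at every vertex, the numbers of members of $\C$ through the incident edges are the entries of $\sigma$;
\item[(M2)] every path lying on two members of $\C$ has length less than $g/6$.
\end{itemize}

Let $R$ be a finite set of cyclically reduced words in a finite alphabet $E$, closed under inversion and cyclic shifts. The presentation $G=\langle E\mid R\rangle$ satisfies $C'(1/6)$ if every common initial segment of distinct $w,w'\in R$ has length less than $|w|/6$. We need two facts about such presentations.
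\begin{itemize}
\item Every non-empty reduced word that is trivial in $G$ has a subword $s$ such that $st\in R$ for some word $t$ with $|t|<|s|$. This is Greendlinger's lemma~\cite[Theorem~V.4.4]{ls77}.
\item The group $G$ is residually finite. Indeed, it is hyperbolic and acts properly and cocompactly on a CAT(0) cube complex by Wise~\cite{w04}, so it is linear by Agol~\cite[Theorem~1.1 and Corollary~1.2]{a13}.
\end{itemize}
The next proof uses the standard voltage construction~\cite{gt87}. Removing unwanted short cycles by residual finiteness is a familiar idea from the theory of maps; see~\cite{ns01}.

\begin{lemma}\label{lem:cover}
If $(\sigma,g)$ has a model, then there is a connected girth-regular graph of girth $g$ and signature $\sigma$.
\end{lemma}

\begin{proof}
Orient the edges of $X$, so that walks become words in $E=E(X)$. Let $R$ consist of the members of $\C$, read from every starting point in both directions. A cycle uses no edge twice, so (M2) implies that $G=\langle E\mid R\rangle$ satisfies $C'(1/6)$.

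We show by induction on length that a non-empty reduced word $w$ with $|w|\le g$ which is trivial in $G$ belongs to $R$. Some cyclic shift of $w$ has the form $su$, where $st\in R$ and $|t|<|s|$. The word $t^{-1}u$ is trivial in $G$ and is shorter than $w$, hence shorter than every word in $R$. By induction, it reduces to the empty word. Since $|u|\le|t|$, we get $u=t$, and so $w\in R$.

Choose a homomorphism $\theta$ from $G$ to a finite group $Q$ whose kernel contains no non-trivial element of length at most $g$. Define a graph on $V(X)\times Q$ by joining $(u,q)$ to $(v,q\theta(e))$ for every edge $e$ from $u$ to $v$ and every $q\in Q$. A cycle of length at most $g$ in this graph projects to a reduced word that is trivial in $Q$, hence in $G$, and so it projects to a member of $\C$. Conversely, every member of $\C$ lifts to $|Q|$ disjoint $g$-cycles. By (M1), any connected component is a simple girth-regular graph of girth $g$ and signature $\sigma$.
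\end{proof}

\subsection{Schedules}

Fix $(a,b,c)$ as in Theorem~\ref{the:2}, and $x,y,z$ as in \eqref{eq:xyz}. The cycles of our model will be the routes of $T$ {\em tokens}. The tokens are kept in three {\em boxes} $A$, $B$ and $C$, which hold $a$, $b$ and $c$ of them, respectively. A {\em marking} is a choice of partitions $A=A_B\cup A_C$, $B=B_A\cup B_C$ and $C=C_A\cup C_B$ with
$$|A_B|=|B_A|=x,\qquad |A_C|=|C_A|=y,\qquad |B_C|=|C_B|=z.$$

In a {\em move}, one box {\em rests}, the other two boxes $U$ and $V$ are {\em active}, and the parts $U_V$ and $V_U$ exchange their contents. Tokens in the resting box {\em score} $-1$, the exchanged tokens score $0$, and all others score $1$. We denote the move by $\mv A$, $\mv B$ or $\mv C$ according to the resting box. The marking may be changed between moves, but we keep it unless we say otherwise.

A {\em schedule} is a sequence of moves with their markings. It is {\em neutral} if every token ends in its initial box with total score $0$. It {\em separates} two tokens if at some moment they are in different boxes.

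The following table gives the final part and the total score of a token under two short schedules, according to its initial part.
$$
\begin{array}{c|cccccc}
 & A_B&B_A&A_C&C_A&B_C&C_B\\ \hline
\mv{AB}& A_B,\,0&B_A,\,0&C_A,\,-1&A_C,\,1&C_B,\,1&B_C,\,-1\\
\mv{ABC}& B_A,\,0&A_B,\,0&C_A,\,-2&A_C,\,2&C_B,\,0&B_C,\,0
\end{array}
$$
Hence $\mv{ABAB}$ and $\mv{ABCABC}$ are neutral, and there are neutral schedules of every even length at least $4$.

\begin{lemma}\label{lem:odd}
If $x\ge1$, then there is a neutral schedule of odd length at most $15\nu$, where $\nu=T/(a+b-c)=(x+y+z)/x$.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be sets of tokens in two different boxes, with $|P|=|P'|\le x$. A {\em $j$-swap} is a schedule of length $4$ that interchanges the boxes of $P$ and $P'$, gives the tokens of $P$ score $j$ and those of $P'$ score $-j$, and returns every other token to its box with score $0$. We claim that $j$-swaps exist for $j\in\{\pm1,\pm2\}$.

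If $P\subseteq A$ and $P'\subseteq C$, choose a marking with $P\subseteq A_B$ and $P'\subseteq C_A$. After $\mv{AB}$, both sets are in $A$. Change the marking by interchanging them, and apply $\mv{AB}$ again. By the table, this is a $(-1)$-swap. If $P\subseteq A$ and $P'\subseteq B$, start with $P\subseteq A_C$ and $P'\subseteq B_C$. The sets then meet in $C$, and the same procedure is a $(-2)$-swap. We only used that every part has size at least $x$, so the names of the boxes may be permuted. Reversing the roles of $P$ and $P'$ changes the sign of $j$, and the claim follows.

Now make the single move $\mv C$. The two exchanged sets have score $0$, and three swaps with $j=1,1,-2$ bring them back with score $0$. The tokens in $A_C$ have score $1$ and those in $C_A$ have score $-1$. Divide them into $\lceil y/x\rceil$ pairs of sets $P\subseteq A_C$, $P'\subseteq C_A$ with $|P|=|P'|\le x$, and apply a $1$-swap and a $(-2)$-swap to each pair. Treat $B_C$ and $C_B$ in the same way. The resulting schedule is neutral. As $\nu\ge3$, its length is
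$$13+8\lceil y/x\rceil+8\lceil z/x\rceil\le21+8\nu\le15\nu.\qedhere$$
\end{proof}

The first step of the next proof constructs a separating system of the kind studied by Katona~\cite{k66} and Wegener~\cite{w79}.

\begin{lemma}\label{lem:sep}
There is a neutral schedule of even length at most $48\mu+8$ that separates every two tokens.
\end{lemma}

\begin{proof}
We first find at most $4\mu$ subsets of size $y$ in a $c$-set such that every pair of elements has exactly one member in one of them. Let $q=\lceil r\rceil$ and $p=\lceil\log_qc\rceil\le2\ln T/\ln r$. Start with the partition into one class and refine it $p$ times, as follows. List the elements class by class, colour them by their position modulo $q$, and split each class by colour. After $i$ rounds the classes have size at most $q^{p-i}$, so every pair receives different colours in some round.

Since $qy\ge ra/2=T/2\ge c$, each colour is used at most $y$ times in a round. Taking $q-1$ colours from each round, we obtain at most $2\mu$ sets of size at most $y$ which together split all pairs. As $2y\le c$, each of these sets is the intersection of two $y$-sets, and these $y$-sets are as required.

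A {\em sweep} applies $\mv{ABAB}$ once for each set $F$ of such a family in the box $C$, starting with $C_A=F$. It is neutral and has length at most $16\mu$. It separates any two tokens of $C$, because the first move $\mv A$ keeps $F$ in $C$ and sends the other tokens of $C$ to $B$.

Since $x\le y\le z$, there are two markings whose parts $A_C$ together cover $A$ and whose parts $B_C$ together cover $B$. Perform a sweep. Then, for each of the two markings, apply $\mv{AB}$, perform a sweep, restore the marking that preceded this sweep, and apply $\mv{AB}$ again. The whole schedule is neutral and has the required length. Given two tokens that both start in $A$, or both in $B$, one of the two markings sends at least one of them to $C$. They are separated either at that moment or by the sweep that follows.
\end{proof}

\subsection{Proof of Theorems~\ref{the:1} and~\ref{the:2}}

By Lemma~\ref{lem:cover}, the following proposition completes the proof of Theorem~\ref{the:2}.

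\begin{proposition}\label{prop:model}
If $g\ge1500\,\tau$, then $((a,b,c),g)$ has a model. Its edges can be partitioned into three perfect matchings whose edges lie on $a$, $b$ and $c$ members of $\C$, respectively.
\end{proposition}

\begin{proof}
Let $S$ be the schedule of Lemma~\ref{lem:sep}, and let $s$ be its length. If $g$ is odd, then $x\ge1$ by (A3), and we let $O$ be the schedule of Lemma~\ref{lem:odd}. Otherwise let $O$ be empty. Form a neutral schedule of length exactly $g$ from one or more copies of $S$, followed by a neutral schedule of even length between $4$ and $s+2$, followed by $O$. Index its moves cyclically by $\Z_g$. For any two tokens, consecutive moments at which they are in different boxes are at most $L$ moves apart, where
$$L=2s+2+|O|\le96\mu+18+15\tau\le117\tau.$$

We now define $X$. For each move $i$, with resting box $Z$ and active boxes $U$ and $V$, take two vertices $(i,U)$ and $(i,V)$, joined by a {\em rung} labelled $Z$. Say that $U$ {\em enters} the move at $(i,U)$ and {\em leaves} it at $(i,V)$, and symmetrically for $V$. For each box $U$ and each two cyclically consecutive moves in which it is active, join the vertex where $U$ leaves the first to the vertex where it enters the second by a {\em track} labelled $U$. Every vertex meets one edge of each label. There are no loops, as every box is active at least twice.

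Each token travels along the tracks of the box containing it. Suppose that it arrives at $(i,U)$. If it is exchanged in move $i$, it continues along the track labelled $V$, which starts at the same vertex. Otherwise it crosses the rung and continues along the track labelled $U$. Thus, in every move, the number of vertices that a token visits is its score plus one. By neutrality, its route is a cycle of length $g$. Let $\C$ be the family of these routes.

A track labelled $U$ lies on $|U|$ routes, and a rung labelled $Z$ lies on $|U_Z|+|V_Z|=|Z|$ routes. This proves (M1) and the last assertion. Whenever two tokens are in different boxes, the first is on a track that the second never uses. A common path of their routes therefore has at most $2L\le234\tau<g/6$ vertices, which proves (M2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:1}]
By Lemmas~\ref{lem:adm} and~\ref{lem:cover}, it remains to find a model for an admissible $\sigma$ when $g\ge1500\,T$. We may ignore the zero entries of $\sigma$, since a zero can be added by taking two copies of a model and joining corresponding vertices. If fewer than three entries are positive, they are $(1,1)$, and a single $g$-cycle is a model.

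Suppose that the positive entries are $(t,t,t,t)$. Double all edges of a $g$-cycle, and number the pairs of parallel edges $1,\ldots,g$ in order. Take $2t$ cycles indexed by $\Z_{2t}$. In the $i$-th pair, let the cycles $i+1,\ldots,i+t$ use one edge and the remaining cycles the other. Any two cycles differ in one of any $2t$ consecutively numbered pairs. Common paths thus have length less than $4t=T$, and we have a model.

In all other cases, we group the positive entries into three classes whose sums are at most $T/2$, and are less than $T/2$ if $g$ is odd. The entries themselves satisfy these bounds. While at least four classes remain, merge two with the smallest sums. The new sum is at most $T/2$, with equality only if there were exactly four classes, all with the same sum $t$. In that event, one of them arose by merging classes with sums $t'$ and $t''$, and we regroup into classes with sums $t$, $t+t'$ and $t+t''$ instead.

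The three sums form an admissible triple, which has a model by \eqref{eq:mu} and Proposition~\ref{prop:model}. Replace each of its edges by parallel edges, one for each entry of the corresponding class, and distribute the cycles among them in the numbers given by these entries. This preserves (M2) and gives the required model.
\end{proof}

\section{Cubic girth-regular graphs of girth $6$}\label{sec:g6}

\subsection{The graphs $\Psi_n$, $\Sigma_n(\pi)$ and $\Omega$}\label{ssec:graphs}

We refer to $6$-cycles as {\em hexagons}. The graph $\Psi_n$ of~\cite{pv22} can be described as the graph on $\Z_{2n}$ with edges $\{i,i+1\}$ and $\{2i,2i+5\}$. By~\cite[Theorem~1]{pv22}, the graphs $\Psi_n$ with $n\ge7$, the Pappus graph and the Desargues graph have girth $6$ and the signatures listed in Theorem~\ref{the:main}.

For $\pi\in S_3$, the graph $\Sigma_n(\pi)$ has vertices $u_{i,j}$ and $v_{i,j}$, where $1\le i\le n$ and $1\le j\le3$. The edges $u_{i,j}v_{i,l}$ with $j\ne l$ form $n$ hexagons, called {\em rings}. The other edges, called {\em spokes}, are $v_{i,j}u_{i+1,j}$ for $i<n$, and $v_{n,j}u_{1,\pi(j)}$. For $\pi=1$, this is the graph $\Sigma_n$ of~\cite{pv22}.

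Let $n\ge4$. A cycle meeting all the rings has length at least $8$. So the cycles of length at most $6$ are the rings, together with one hexagon for every two spokes joining the same two rings. Hence $\Sigma_n(\pi)$ has girth $6$ and signature $(2,3,3)$. Alternately following a spoke and jumping to the opposite vertex of a ring partitions the vertices into classes of sizes $2n\ell$, where $\ell$ runs through the cycle lengths of $\pi$. The three conjugacy classes of $S_3$ therefore give three different graphs, and a transposition gives one that is not vertex-transitive.

To obtain $\Omega$, subdivide every edge of $K_4$ once, take two copies of the result, and join corresponding subdivision vertices. This graph has $20$ vertices. Its cycles of length at most $6$ are the eight subdivided triangles and twelve further hexagons, one for each pair of adjacent edges of $K_4$. Every $2$-path lies on two of them, so the signature is $(4,4,4)$. The ends of the $3$-paths that lie on two hexagons are just the eight branch vertices, so $\Omega$ is not vertex-transitive.

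\subsection{Auxiliary observations}

For the rest of this section, $\G$ is a connected cubic girth-regular graph of girth $6$. An {\em angle} at $v$ is a $2$-path $uvw$, and its {\em weight} $h(uvw)$ is the number of hexagons containing it. The weights at every vertex are the numbers $x\le y\le z$ from \eqref{eq:xyz}, and we call $[x,y,z]$ the {\em type} of $\G$.

The {\em colour} of an edge $e$ is $\kappa(e)=x+y+z-\epsilon(e)$. At either end of $e$, this is the weight of the angle not containing $e$. In particular, the edges at every vertex have colours $x$, $y$ and $z$.

A $4$-path lies on at most one hexagon, so $z\le4$. A $3$-path lies on at most two. It lies on two precisely when its ends are joined by three $3$-paths, which are then internally disjoint. We call their union a {\em theta}, and their ends its {\em poles}. Finally, as $\G$ is connected, any cubic subgraph of $\G$ is all of $\G$.

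\subsection{Angles of weight $3$ or $4$}

\begin{lemma}\label{lem:z4}
If $z=4$, then $\G$ is the Heawood graph.
\end{lemma}

\begin{proof}
Let $h(uvw)=4$. Let $s$ be the third neighbour of $v$, and let $u_1,u_2$ and $w_1,w_2$ be the other neighbours of $u$ and $w$. For all $i,j$, the vertices $u_i$ and $w_j$ have a common neighbour $t_{ij}$, and these four vertices are distinct. Let $p_{ij}$ be the third neighbour of $t_{ij}$, and put $J=\{(i,j):p_{ij}\sim s\}$, viewed as a set of cells in a $2\times2$ array.

Every $(i,j)\in J$ gives two hexagons through $vsp_{ij}$, one containing $u$ and one containing $w$. These are all the hexagons through $vs$. Thus $x=y=|J|$, and the two angles at $s$ containing $v$ have even weights. Since $\kappa(vs)=4$, these weights are $x$ and $y$, so $|J|$ is even.

Next, $h(vuu_i)-2$ is the number of cells of $J$ in row $i$, and $h(vww_j)-2$ is the number in column $j$. Each of these numbers must be $|J|-2$ or $2$. This excludes $|J|=0$. It also excludes $|J|=2$, since $J$ would then be both a row and a column. So the signature is $(8,8,8)$, and $\G$ is the Heawood graph by~\cite[Theorem~1.3]{pv19}.
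\end{proof}

\begin{lemma}\label{lem:z3}
If $z=3$, then $\G\cong\Psi_n$ for some $n\ge8$.
\end{lemma}

\begin{proof}
Take any vertex $v_0$ and an angle $v_5v_0v_1$ of weight $3$. Of the four $4$-paths centred at this angle, three lie on hexagons. We can therefore label one of these hexagons $v_0v_1\ldots v_5$ so that, with $w_i$ denoting the third neighbour of $v_i$, we have $w_1\sim w_4$ and $w_2\sim w_5$. Let $K$ be the resulting subgraph on $v_0,\ldots,v_5,w_1,w_2,w_4,w_5$. It contains five hexagons, and it is invariant under the maps $i\mapsto-i$ and $i\mapsto3-i$ of the indices.

Put $p_0=w_0$ and $p_3=w_3$, and let $p_i$ be the third neighbour of $w_i$ for $i=1,2,4,5$. The six vertices of valence $2$ in $K$ are at mutual distance at most $3$ in $K$, except for the pairs $w_1,w_5$ and $w_2,w_4$, which are at distance $4$. A common neighbour of either pair would give an angle of weight $4$. So the $p_i$ are distinct and lie outside $K$.

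Consequently, a hexagon not contained in $K$ meets $K$ in paths of length at most $3$ whose ends have valence $2$ in $K$. Up to symmetry, these paths are
$$w_1w_4,\quad v_0v_1w_1,\quad v_0v_1v_2v_3,\quad v_0v_1v_2w_2,\quad v_0v_1w_1w_4,\quad w_1v_1v_2w_2.$$
Let $e_{ij}\in\{0,1\}$ record whether $p_i\sim p_j$, and let $c_{ij}\in\{0,1\}$ record whether $p_i$ and $p_j$ have a common neighbour. Let $d_{14},d_{25}\le2$ be the numbers of hexagons through $p_1w_1w_4p_4$ and $p_2w_2w_5p_5$. Put $s_0=e_{02}+e_{03}+e_{04}$ and $s_3=e_{13}+e_{03}+e_{35}$; both are at most $2$. Counting hexagons gives
\begin{align*}
h(p_0v_0v_1)&=s_0+c_{01}, & h(v_1w_1w_4)&=2+e_{04},\\
h(v_0v_1w_1)&=1+e_{04}+c_{01}, & h(p_1w_1v_1)&=c_{01}+e_{12}+e_{13},\\
h(w_1v_1v_2)&=1+e_{12}+e_{13}, & h(p_1w_1w_4)&=e_{13}+d_{14},
\end{align*}
and the images of these formulas under the symmetries. Computing colours at both ends of an edge, we obtain
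\begin{equation}\label{eq:four}
\begin{aligned}
\kappa(v_0v_1)&=s_0+c_{05}=1+e_{12}+e_{13},\\
\kappa(v_5v_0)&=s_0+c_{01}=1+e_{45}+e_{35},\\
\kappa(v_2v_3)&=s_3+c_{34}=1+e_{12}+e_{02},\\
\kappa(v_3v_4)&=s_3+c_{23}=1+e_{45}+e_{04}.
\end{aligned}
\end{equation}
The first two colours are $x$ and $y$ in some order, and so are the last two. By symmetry, assume that $x=s_0+c_{01}$ and $y=s_0+c_{05}$. Then $1\le x\le y\le x+1$, which leaves four cases.

\smallskip
{\em Case $x=y=1$.} By \eqref{eq:four}, $e_{04}=0$. Then $h(v_1w_1w_4)=2$, which is impossible for type $[1,1,3]$.

\smallskip
{\em Case $y=3$.} Here $s_0=2$ and $e_{12}=e_{13}=1$. So one of $p_2,p_3$ is a common neighbour of $p_0$ and $p_1$, and $x=3$. Now \eqref{eq:four} shows that $p_0p_2p_1p_3p_5p_4$ is a hexagon. This determines a cubic graph on $16$ vertices. There is thus at most one graph in this case, and it must be $\Psi_8$.

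\smallskip
{\em Case $x=y=2$.} By \eqref{eq:four}, $e_{13}=e_{02}=1-e_{12}$ and $e_{35}=e_{04}=1-e_{45}$. Hence $s_0=s_3$ and $c_{01}=c_{05}=c_{23}=c_{34}$. The weights at $w_1$ are $2+e_{04}$, $c_{01}+1$ and $e_{02}+d_{14}$. None of them is $1$, so $c_{01}=1$ and $s_0=1$. One of them is $3$, so $e_{02}=1$ or $e_{04}=1$. By the symmetry $i\mapsto-i$, assume that $e_{02}=1$. Then
$$e_{02}=e_{13}=e_{45}=1,\qquad e_{03}=e_{04}=e_{12}=e_{35}=0.$$
The common neighbour $q$ of $p_0$ and $p_1$ is therefore none of the $p_i$, and it is not in $K$. The common neighbour of $p_0$ and $p_5$ is not $p_2$, since that would create a $4$-cycle, so it is $q$ as well. By the symmetry $i\mapsto3-i$, another new vertex is adjacent to $p_3$, $p_2$ and $p_4$. This determines a cubic graph on $18$ vertices, which must be $\Psi_9$.

\smallskip
{\em Case $x=1$, $y=2$.} Here $s_0=1$, $c_{01}=0$, $c_{05}=1$ and $e_{35}=e_{45}=0$. The weights at $w_5$ are $2+e_{02}$, $1$ and $d_{25}$, so $e_{02}=1$. Hence $e_{04}=0$, and $e_{12}=0$ because $c_{01}=0$. We find that
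$$\kappa(v_1v_2)=1+e_{04}+c_{01}=1,\qquad\kappa(v_4v_5)=1+e_{02}+c_{05}=3.$$
Together with \eqref{eq:four}, this shows that the path $v_5v_0v_1v_2v_3v_4$ has colours $1,2,1,2,1$ and that its ends are joined by an edge of colour $3$. As $v_0$ was arbitrary, every path with these colours has this property. A cycle coloured alternately $1$ and $2$ therefore spans $\G$, and $\G\cong\Psi_n$ for some $n$. The girth and the signature force $n\ge10$.
\end{proof}

\subsection{Largest weight $2$}

\begin{lemma}\label{lem:theta}
If $z=2$ and $\G$ contains a theta, then $\G\cong\Omega$.
\end{lemma}

\begin{proof}
Consider any theta, with paths $pu_iv_iq$ for $i=1,2,3$. The third neighbours $u_i'$ and $v_i'$ of $u_i$ and $v_i$ are six distinct vertices outside it. No $u_i'$ is adjacent to any $v_j'$. For $i=j$ this follows from the girth, and for $i\ne j$ such an edge would give a third hexagon through $pu_jv_j$.

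Below, $\{i,j,l\}=\{1,2,3\}$. Let $\alpha_{ij}=1$ if $u_i'$ and $u_j'$ have a common neighbour, which we then call $s_{ij}$, and let $\alpha_{ij}=0$ otherwise. Define $\beta_{ij}$ and $t_{ij}$ likewise for $v_i'$ and $v_j'$. Let $d_i$ be the number of hexagons through $u_i'u_iv_iv_i'$. Then
$$h(u_ipu_j)=1+\alpha_{ij},\quad h(pu_iv_i)=2,\quad h(u_i'u_ip)=\alpha_{ij}+\alpha_{il},\quad h(u_i'u_iv_i)=d_i,$$
and similarly at $q$ and $v_i$. Comparing the sums of the weights at $u_i$ and $v_i$ for all $i$ gives $\alpha_{ij}=\beta_{ij}$. Hence $\kappa(pu_l)=\kappa(qv_l)$. In other words,
\begin{itemize}
\item[$(*)$] in every theta, each of the three paths begins and ends with edges of the same colour.
\end{itemize}

The weights at $p$ show that $x\ge1$, and the weights at the $u_i$ then show that at least two of the $\alpha_{ij}$ equal $1$. Say $\alpha_{12}=\alpha_{13}=1$. The type is $[x,2,2]$ with $x=1+\alpha_{23}$, and so $d_1=x$ and $d_2=d_3=2$.

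Whenever $d_j=2$, the vertices $u_j'$ and $v_j'$ are poles of a theta, so every neighbour of $u_j'$ is adjacent to a neighbour of $v_j'$. As no $u_i'$ is a neighbour of $v_2'$, no vertex is adjacent to all three $u_i'$. The vertices $s_{ij}$ are thus distinct, and so are the $t_{ij}$.

Suppose that $x=1$, and let $j\in\{2,3\}$. The angle $u_ju_j's_{1j}$ lies on a hexagon through $p$ and on a hexagon of the theta with poles $u_j'$ and $v_j'$. So the third edge at $u_j'$ has colour $2$. Since also $\kappa(u_ju_j')=2$, we get $\kappa(u_j's_{1j})=1$. Likewise $\kappa(v_j't_{1j})=1$, and $(*)$ yields $s_{1j}\sim t_{1j}$. But these two edges give $d_1=2$, a contradiction.

Hence $x=2$, and all $d_i$ equal $2$. The third neighbour of $s_{ij}$ belongs both to $\{t_{ij},t_{il}\}$ and to $\{t_{ij},t_{jl}\}$, so it is $t_{ij}$. We have found a copy of $\Omega$, with branch vertices $p,u_1',u_2',u_3'$ and $q,v_1',v_2',v_3'$.
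\end{proof}

From now on, assume that $z=2$ and that $\G$ has no theta. Every $3$-path then lies on at most one hexagon, so the two hexagons through an angle of weight $2$ part at both of its ends. Therefore
\begin{itemize}
\item[$(\dagger)$] every $3$-path containing an angle of weight $2$ lies on exactly one hexagon.
\end{itemize}
It follows that $x\ge1$. Indeed, an edge $uv$ of colour $y$ lies in angles of weights $x$ and $2$ at each end. Applying $(\dagger)$ to the angle of weight $2$ at $v$, we see that both angles at $u$ containing $uv$ have positive weight.

If $x=1$, then exactly one of the two colours occurs just once at each vertex. We call the edges of this colour {\em spokes}. The remaining edges form disjoint cycles, called {\em rings}. We describe paths and cycles by words, writing $S$ for a spoke and $R$ for a ring edge.

\begin{lemma}\label{lem:y2}
If $y=z=2$ and $\G$ has no theta, then $\G$ is the Pappus graph or the Desargues graph.
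\end{lemma}

\begin{proof}
If $x=1$, then the angles $RS$ have weight $2$ and the angles $RR$ have weight $1$. By $(\dagger)$, the hexagon through an angle $RR$ continues with spokes at both ends. So no hexagon contains $RRR$, and every hexagon is $(SR)^3$ or $(SRR)^2$. Applying $(\dagger)$ to a path $SRS$ gives a hexagon $(SR)^3$.

Thus, whether $x=1$ or $x=2$, there is a hexagon $v_0\ldots v_5$ all of whose angles have weight $2$. Let $w_i$ be the third neighbour of $v_i$. No two of the $w_i$ are adjacent, by the girth and the absence of thetas. The second hexagon $H_i$ through $v_{i-1}v_iv_{i+1}$ passes through a common neighbour $q_i$ of $w_{i-1}$ and $w_{i+1}$. We have $q_i\not\sim q_{i+1}$, for otherwise $v_i$ and $q_i$ would be poles of a theta.

If $x=1$, then $q_{i-1}\ne q_{i+1}$ for all $i$. To see this, assume by symmetry that $v_{i-1}v_i$ is a ring edge. Then $H_{i-1}$ and $H_{i+1}$ have angles $RR$ at $v_i$ and $v_{i+2}$, respectively. So $w_iq_{i-1}$ and $w_{i+2}q_{i+1}$ are distinct spokes, and hence are disjoint.

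Suppose first that $q_{i-1}\ne q_{i+1}$ for all $i$. The neighbours of $w_i$ are then $v_i$, $q_{i-1}$ and $q_{i+1}$. So the path $P_i=w_iv_iv_{i+1}w_{i+1}$ lies on a hexagon if and only if $q_{i-1}\sim q_{i+2}$. This condition is the same for $P_i$ and $P_{i+3}$. If $x=1$, one of these two paths is $RSR$ and lies on a hexagon, while the other is $RRR$ and does not, a contradiction. So $x=2$, and $(\dagger)$ gives $q_i\sim q_{i+3}$ for all $i$. This determines a cubic graph on $18$ vertices.

Suppose now that, say, $q_1=q_3$, so that $x=2$. Then $v_0,v_2,v_4,q_1$ are the branch vertices of a $K_4$ with every edge subdivided once. Rename them $b_1,\ldots,b_4$. Let $s_{ij}$ be the subdivision vertices and $t_{ij}$ their third neighbours, which lie outside this subgraph by the girth. The $t_{ij}$ are distinct: $t_{12}=t_{13}$ would give a $4$-cycle, and $t_{12}=t_{34}$ a second hexagon through $s_{12}b_1s_{13}b_3$.

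The hexagon through $t_{ij}s_{ij}b_is_{il}$ continues to $t_{il}$, because $s_{ij}b_is_{il}b_l$ already lies on a subdivided triangle. So $t_{ij}$ has a common neighbour with each of the four vertices $t_{il}$, $t_{jl}$ with $l\notin\{i,j\}$. Each of its two neighbours other than $s_{ij}$ must be adjacent to exactly two of these four. We thus obtain $12/3=4$ new vertices, each adjacent to three of the $t_{ij}$ with pairwise intersecting index pairs. The three pairs cannot share an index $i$, as that would give a theta with pole $b_i$. So the new vertices correspond to the four triangles of $K_4$. Label them by the corresponding triples, and label $b_i$, $s_{ij}$ and $t_{ij}$ by $\{i,5\}$, $\{i,j,5\}$ and $\{i,j\}$. This identifies $\G$ with the inclusion graph of the $2$- and $3$-subsets of a $5$-set, which is the Desargues graph.

Finally, the Pappus graph has type $[2,2,2]$ and $18$ vertices. By Lemma~\ref{lem:theta} and the above, it is the graph found in the first case.
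\end{proof}

\begin{lemma}\label{lem:y1}
If $\G$ has type $[1,1,2]$ and no theta, then $\G\cong\Sigma_n(\pi)$ for some $n\ge4$ and $\pi\in S_3$.
\end{lemma}

\begin{proof}
Now the angles $RR$ have weight $2$ and the angles $RS$ have weight $1$. By $(\dagger)$, every path $RRR$ or $SRR$ lies on exactly one hexagon, and consequently no path $SRS$ lies on a hexagon. So every hexagon is $R^6$, $R^5S$ or $(SRR)^2$.

Suppose that there is a hexagon $H=v_0\ldots v_5$ of the form $R^5S$, where $(v_i)_{i\in\Z}$ runs periodically along a ring and $v_0v_5$ is a spoke. The hexagon through $v_3v_4v_5v_6$ is not $H$, so it avoids the edge $v_2v_3$ and contains the spoke at $v_3$. It is thus $R^5S$, and $v_3v_8$ is a spoke. By induction and periodicity, $v_{3j}v_{3j+5}$ is a spoke for every $j$.

The angle $v_1v_0v_5$ lies only on $H$. So the hexagon through $v_0v_5v_6$ is $v_{-2}v_{-1}v_0v_5v_6v_7$. Its edge $v_7v_{-2}$ is a spoke, since $v_5v_6v_7v_8$ already lies on the hexagon $v_3\ldots v_8$. In the same way, $v_{3j-2}v_{3j+7}$ is a spoke for every $j$. In particular, both $v_1$ and $v_{19}$ are joined to $v_{10}$ by a spoke, so $v_1=v_{19}$. The closed walk $v_1v_{10}v_9v_{14}v_{15}v_{20}v_{19}$ alternates between spokes and ring edges. It is therefore a hexagon containing $SRS$, a contradiction.

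It follows that every ring is a hexagon, and that every path $SRRS$ lies on a hexagon $(SRR)^2$. The spokes at one bipartition class of a ring thus lead to three vertices that are pairwise at distance $2$ on a ring. These form a bipartition class of another ring. By connectivity, $\G\cong\Sigma_n(\pi)$ for some $n$ and $\pi$.

A cubic graph of girth $6$ has at least $14$ vertices, so $n\ge3$. If $n=3$, choose $j_0,j_1,j_2,j_3$ with consecutive terms distinct and $\pi(j_3)=j_0$. Then $u_{1,j_0}v_{1,j_1}u_{2,j_1}v_{2,j_2}u_{3,j_2}v_{3,j_3}$ is a hexagon $(SR)^3$, which is impossible. Hence $n\ge4$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:main}}

We know that $1\le z\le4$. If $z=1$, the signature is $(0,1,1)$, $(1,1,2)$ or $(2,2,2)$. By~\cite[Theorems~3.6, 3.14 and~3.11]{pv19}, a connected cubic graph of girth $g$ and order $n$ with one of these signatures is, respectively, the truncation of a $g$-regular graph with respect to a dihedral scheme, the truncation of a map with faces of length $g/2$, or the skeleton of a $\{g,3\}$-map of Euler characteristic $n(3/g-1/2)$. For $g=6$, these are the cases (1)--(3).

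If $z=2$, then Lemmas~\ref{lem:theta}, \ref{lem:y2} and~\ref{lem:y1} give (4) or (6). If $z=3$, then Lemma~\ref{lem:z3} gives (5), (7) or (8). If $z=4$, then Lemma~\ref{lem:z4} gives (9). The converse was verified in Section~\ref{ssec:graphs}. \qed

\section{Concluding remarks}

By Theorem~\ref{the:main}, every signature of a cubic girth-regular graph of girth $6$ belongs to some vertex-transitive graph of that girth. This fails for girth $7$.

Consider the generalised Petersen graph $\mathrm{GP}(21,9)$, with outer edges $u_iu_{i+1}$, inner edges $v_iv_{i+9}$ and spokes $u_iv_i$, for $i\in\Z_{21}$. A cycle of length at most $7$ is either one of the three inner $7$-cycles, or consists of two spokes, $p\ge1$ outer edges and $q\ge1$ inner edges, where $p+q\le5$ and $p\equiv\pm9q\pmod{21}$. The only solution is $(p,q)=(3,2)$, and it gives $21$ cycles of length $7$. So this graph is girth-regular of girth $7$ with signature $(2,3,3)$. By~\cite[Theorem~1]{lt25}, no cubic vertex-transitive graph of girth $7$ has this signature.

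We have not classified the cubic girth-regular graphs of girth $7$. More generally, Theorem~\ref{the:2} does not decide existence in the range $\tau/5\le g<1500\,\tau$, and we have not tried to optimise the constants.

\end{document}
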